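\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propose}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\sM}{\mathsf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\mot}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RPic}{RPic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DM}{DM}

\title{Albanese and Picard 1-motives over a base}
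\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri-Viale and Srinivas attached four 1-motives $\Pic^{\pm}$, $\Alb^{\pm}$ to a variety over a field of characteristic zero, and asked for which families these exist over the base. Over a seminormal base of characteristic zero we construct them, integrally, whenever the relevant cohomology sheaf is a local system compatible with base change. No other reduced base has this property locally. Over an arbitrary complex variety the only further condition is that the Hodge filtration vary holomorphically.

Over an excellent base of any characteristic we construct them, up to isogeny, after a modification of the base. For a normal base a condition on $p$-ranks makes the modification unnecessary. This condition is sharp: over a normal threefold the Picard 1-motive may fail to exist even \'etale locally, and even as an isogeny factor of a 1-motive.
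\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Deligne conjectured in \cite[10.4.1]{D} that the 1-motives which Hodge theory extracts from the cohomology of a variety can be constructed algebraically. For an $n$-dimensional variety $X$ over a field of characteristic zero, Barbieri-Viale and Srinivas \cite{BS} carried this out in degrees $1$ and $2n-1$. They defined 1-motives $\Pic^+(X)$ and $\Alb^+(X)$ whose Hodge, \'etale and De Rham realizations are $H^1(X)(1)$ and $H^{2n-1}(X)(n)$ modulo torsion. The Cartier duals $\Alb^-(X)$ and $\Pic^-(X)$ realize the corresponding homology groups. This paper extends their theorem from a field to a base scheme.

\subsection*{The problem}

The introduction of \cite{BS} asks for which families these four objects can be defined as 1-motives over the base, and what happens in positive characteristic.

Let $S$ be a reduced excellent scheme and $\ell$ a prime invertible on $S$. Let $f:X\to S$ be separated and of finite type, with fibres of dimension $\le n$, where $n\ge1$. We do not assume $f$ flat, proper or smooth. By Cartier duality there are two cases to consider, and we treat them together:
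\[
(\sM,i,w)=(\Pic^+,1,1)\qquad\text{or}\qquad(\sM,i,w)=(\Alb^+,2n-1,n).
\]
Here $\Alb^+$ is zero for a variety of dimension $<n$. In positive characteristic $\sM$ is understood up to isogeny (see Section~\ref{fibres}).

We call $X/S$ \emph{uniform in degree $i$} if the restriction map
\[
H^i(X_T,\Q_\ell)\longrightarrow H^i(X_t,\Q_\ell)
\]
is bijective for every strictly local $S$-scheme $T$ and every geometric point $t$ of $T$. In other words, $\V=R^if_*\Q_\ell(w)$ is a local system whose formation commutes with base change. If $S$ is a $\Q$-scheme, we call $X/S$ \emph{integrally uniform} when the same holds for $\Z_\ell$-cohomology modulo torsion, for all $\ell$. We then put $\HH=\prod_\ell R^if_*\Z_\ell(w)/(\text{torsion})$. For proper $f$ the base change condition is automatic.

\begin{defn}
A \emph{model} of $\sM$ over an $S$-scheme $S'$ is a 1-motive $M$ over $S'$, with an isomorphism $V_\ell M\cong\V|_{S'}$ which at each geometric point $t$ is induced by an isogeny $M_t\to\sM(X_t)$. An \emph{integral model} is defined in the same way, using $\widehat TM\cong\HH|_{S'}$ and isomorphisms $M_t\cong\sM(X_t)$.
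\end{defn}

A model over $S$ can exist only if the cohomology sheaf is a local system. The problem is the converse.

Over a field much is known. In characteristic zero, cases of Deligne's conjecture in higher degrees were proved up to isogeny in \cite{BRS,Ra2,BK}. In positive characteristic, $\Pic^+$ was constructed in \cite{Ra1,AB}, and $\Alb^+$ up to isogeny in \cite{Ma}; see also \cite{BK}. Over a base, Pepin Lehalleur \cite{PL1,PL2} constructs relative 1-motives in the triangulated category of motives with rational coefficients. They are Deligne 1-motives on the strata of some stratification. Over a smooth complex base, a model can also be obtained transcendentally from an admissible variation of mixed Hodge structure, by the equivalence of categories in \cite{Be}.

\subsection*{The results}

In characteristic zero, the setting of \cite{BS}, the answer is as follows.

\begin{thm}\label{A}
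Let $S$ be a $\Q$-scheme, and let $X/S$ be integrally uniform in degree $i$.
\begin{itemize}
\item[(a)] If $S$ is seminormal, there is an integral model $\sM(X/S)$ over $S$. It is unique up to unique isomorphism, contravariant in $X$, and compatible with base change.
\item[(b)] If $S$ is any complex variety, an integral model over $S$ exists if and only if the Hodge filtrations of the groups $H^i(X_s,\C)$ form a holomorphic filtration by subbundles of $R^if_*\C\otimes\cO_{S^{\rm an}}$.
\end{itemize}
\end{thm}

Thus, for a proper family over a seminormal $\Q$-scheme, $\Pic^+(X/S)$ and $\Alb^-(X/S)$ exist if and only if the sheaves $R^1f_*\Z_\ell$ are lisse. Likewise $\Alb^+(X/S)$ and $\Pic^-(X/S)$ exist if and only if the sheaves $R^{2n-1}f_*\Z_\ell/(\text{torsion})$ are lisse. When $S$ is a point these are the 1-motives of \cite{BS}, on which the construction is built. Corollary~\ref{higher} gives a version in all cohomological degrees.

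\begin{thm}\label{B}
Let $S$ have arbitrary, possibly mixed, characteristic, and let $X/S$ be uniform in degree $i$. There is a projective birational morphism $S'\to S$, with $S'$ normal, such that $\sM$ has a model over $S'$.

Suppose that $S$ is normal, and that at each point $s$ of codimension $\ge2$ and characteristic $p>0$ the abelian part of $\sM(X_s)$ has $p$-rank at least its dimension minus one. Then one can take $S'=S$.
\end{thm}

One would like to have $S'=S$ in general, if necessary in the pseudo-abelian envelope of the isogeny category, which is the category used in \cite{PL1,PL2}. Say that $\sM$ \emph{exists as a factor} if there are a 1-motive $M$ over $S$ and a map $\V\to V_\ell M$ induced, at each geometric point, by a split monomorphism up to isogeny. Even this can fail.

\begin{thm}\label{C}
Let $k=\overline\F_p$.
\begin{itemize}
\item[(a)] If a reduced $\Q$-scheme is not seminormal, some open subset of it carries a projective family, integrally uniform in degree $1$, for which $\Pic^+$ has no integral model.
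\item[(b)] Over the seminormal surface $\Spec k[[u,v,z]]/(z^2-uvz)$ there is a proper family, uniform in degree $1$, whose reduced fibres are elliptic curves and for which $\Pic^+$ does not exist as a factor.
\item[(c)] Let $p$ be odd. Over the normal threefold $\Spec k[[a,b,c,t]]/(ac-b^2)$ there is a projective family, uniform in degree $1$, whose generic fibre is an abelian surface and for which $\Pic^+$ does not exist as a factor.
\end{itemize}
\end{thm}

So seminormality cannot be dropped in Theorem~\ref{A}(a). In Theorem~\ref{B}, ``normal'' cannot be replaced by ``seminormal'', nor ``minus one'' by ``minus two''. The bases in (b) and (c) are strictly local, so \'etale localization does not help.

The existence proofs have two main steps. Section~\ref{fibres} shows that specialization of cohomology along a discrete valuation ring is induced by a morphism of 1-motives. It uses the motivic Picard functor of Barbieri-Viale and Kahn \cite{BK} and Ayoub's nearby cycles \cite{Ay1,Ay2}. Section~\ref{relative} descends the 1-motive from the normalization of $S$. Polarizations on different branches of $S$ need not agree, so this step must allow non-projective abelian schemes.

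\subsection*{Some further questions}

In positive characteristic we work up to isogeny, and we do not treat the crystalline realization. We do not know whether $\sM$ always exists as a factor locally on a finite covering of $S$. Finally, our hypotheses are insensitive to nilpotents, so a non-reduced base would require a different kind of condition on the family.

\section*{Notations}

Excellent schemes are assumed noetherian and of finite dimension. A variety is a reduced separated scheme of finite type over a field. A \emph{trait} is the spectrum of a complete discrete valuation ring with algebraically closed residue field; its points are denoted by $\eta$ and $s$.

The sheaves $R^if_*\Z_\ell$ are constructible, by Gabber's finiteness theorem \cite{ILO}. A \emph{local system} is a constructible sheaf whose specialization maps are bijective. We write $T_\ell M$, $V_\ell M$ and $\widehat TM$ for the \'etale realizations of a 1-motive $M$, and $M^\vee$ for its Cartier dual. By an \emph{isogeny} of 1-motives we mean an isomorphism in the category $\cM_1\otimes\Q$ of 1-motives up to isogeny.

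\section{Preliminaries on 1-motives}\label{pre}

\subsection{Homomorphisms and deformations}

Let $M=[L\to G]$ be a 1-motive, where $G$ is an extension of an abelian scheme $A$ by a torus with character lattice $L'$. To give $M$ is to give $A$, homomorphisms $L\to A$ and $L'\to A^\vee$, and a trivialization of the Poincar\'e biextension over $L\times L'$ \cite[10.2]{D}. We use the following standard facts.

\begin{itemize}
\item[(P1)] Over a normal scheme, a homomorphism between the generic fibres of two 1-motives extends uniquely. This reduces to the case of abelian schemes \cite[I.2.7]{FC}.
\item[(P2)] Over a field, $\cM_1\otimes\Q$ is abelian, of cohomological dimension $\le1$ \cite{Or}, and unchanged by purely inseparable extensions \cite{PL2}. The functor $V_\ell$ is exact and faithful. Homomorphisms are unchanged by extensions of algebraically closed fields. In characteristic zero, an isogeny which identifies the lattices $\widehat T$ is an isomorphism of 1-motives.
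\item[(P3)] Over an algebraically closed field of characteristic zero, the deformations of a 1-motive are pro-represented by a complete noetherian local ring. Given two formal 1-motives over such a ring $R$, a homomorphism between their closed fibres lifts exactly over a closed formal subscheme, and the lift is unique. Hence, if $R\to R'$ is finite and injective and the homomorphism lifts over each local factor of $R'$, it lifts over $R$.
\end{itemize}

For abelian varieties (P3) is due to Grothendieck; see \cite{Oo1}. The general case follows, because the remaining data of a 1-motive are points of smooth schemes.

\subsection{Extension over a normal base}

The next statement combines arguments of Grothendieck \cite[\S4]{G}, Oort \cite{Oo2} and Raynaud \cite[\S4]{Ray}.

\begin{propose}\label{extend}
Let $S$ be normal, connected and excellent, with function field $K$. Let $M$ be a 1-motive over $K$ whose abelian part has dimension $g$, and suppose that $V_\ell M$ is unramified on $S$. Then $M$ extends over a normal scheme $S'$ which is projective and birational over $S$. The morphism $S'\to S$ is an isomorphism near any point $s$ satisfying one of the following conditions:
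\begin{itemize}
\item[(i)] $s$ has codimension $\le1$;
\item[(ii)] $s$ has characteristic zero;
\item[(iii)] the abelian parts of the fibres above $s$ have $p$-rank $\ge g-1$.
\end{itemize}
\end{propose}

\begin{proof}
Polarize the abelian part $A$, and suppose first that $A[\ell^2]$ is constant. We get a $K$-point of a fine moduli scheme $\cA$, quasi-projective over $\Z[1/\ell]$. Let $S'$ be the normalization of its closure in $S\times\cA$. By the N\'eron--Ogg--Shafarevich criterion, $A$ has good reduction at every discrete valuation centred on $S$. So $S'\to S$ is proper, hence projective. In general, make this construction on the Galois \'etale covering of $S$ which trivializes $A[\ell^2]$, and divide by the Galois group, which acts freely.

By Zariski's main theorem, $S'\to S$ is an isomorphism near $s$ if the fibre over $s$ is finite. This is clear in case (i). Otherwise, let a smooth projective curve $C$ over $k=\overline{k(s)}$ map non-constantly to that fibre. The Tate module of $A|_C$ is constant. By the Lang--N\'eron theorem, the generic fibre of $A|_C$ is isogenous to an abelian variety $A_0$ defined over $k$.

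In cases (ii) and (iii), every finite subgroup scheme of $A_0$ over $\overline{k(C)}$ is defined over $k$. Indeed, in case (iii) the local-local part of $A_0[p^\infty]$ has dimension $\le1$, so its finite subgroups are Frobenius kernels. Thus the geometric generic fibre of $A|_C$, with its polarization and level structure, is defined over $k$. Then $C$ maps to a point of $\cA$, which is a contradiction.

It remains to extend the other data over $S'$. Extensions are unique, so we may replace $S'$ by a strict localization, which we call $S$. The Galois action on $T_\ell M$ is now trivial. In particular $L$ and $L'$ are constant.

Let $P\in A(K)$ be the image of an element of $L$. It is divisible by every power of $\ell$. Let $S_1$ be the normalization of the closure of $P$ in $A$. Since $S_1$ is normal, the map $S_1\to A$ is also divisible by every power of $\ell$. Suppose a smooth projective curve $C$ maps non-constantly to a geometric fibre of $S_1\to S$, over $t$. We obtain a non-zero, infinitely $\ell$-divisible element of the lattice $\Hom(\operatorname{Jac}C,A_t)$, which is impossible. Hence $S_1=S$, and $L\to A$ extends. The same argument for $M^\vee$ extends $L'\to A^\vee$, and therefore $G$.

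Lift $L\to A(S)$ to $u_0:L\to G(S)$, and let $u:L\to G(K)$ be the given map. The values of $u-u_0$ lie in the torus, and all their $\ell$-power roots are $K$-rational. Their coordinates are therefore units on $S$. So $u$ extends.
\end{proof}

\subsection{Reducible bases}

\begin{lemma}\label{algebraize}
Let $R$ be a reduced complete noetherian local $\Q$-algebra with algebraically closed residue field. A formal 1-motive over $R$ which becomes algebraizable over the normalization of $R$ is algebraizable.
\end{lemma}

\begin{proof}
It suffices to algebraize the abelian part, since the other data are then $R$-points of schemes. If $R$ is a domain, choose a polarization over its normalization, using (P1). By (P3) it is defined over $R$, and Grothendieck's existence theorem applies.

In general we use induction on the number of components. Write $R=R_1\times_{R_{12}}R_2$, where $R_1$ and $R_2$ are reduced quotients with fewer components. Let $A_1$ and $A_2$ be the algebraizations over $R_1$ and $R_2$. Their restrictions to $R_{12}$ are proper and have the same completion, so they are isomorphic. Glue $A_1$ and $A_2$ along this closed subscheme. The resulting scheme is flat over $R$ and restricts to $A_j$ over $R_j$ \cite[Th.~2.2]{Fe}. It is therefore smooth and proper, with the given completion. The group law algebraizes, being a morphism between proper schemes.
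\end{proof}

\begin{lemma}\label{maps}
Let $M_1$ and $M_2$ be 1-motives over a reduced excellent $\Q$-scheme $S$. A map $\widehat TM_1\to\widehat TM_2$ which comes from a homomorphism at each generic point comes from a unique homomorphism $M_1\to M_2$.
\end{lemma}

\begin{proof}
By (P1) we have a homomorphism $\theta$ over the normalization $S^\nu$. Let $R$ be the completed strict localization at a point $s$. At all the geometric points of $S^\nu$ above $s$, $\theta$ induces the same homomorphism, because it induces the same map on Tate modules. By (P3), $\theta$ descends to $R$.

The morphism $S^\nu\to S$ is schematically dominant, and stays so after flat base change. So $\theta$ has at most one descent over any flat $S$-scheme. By faithfully flat descent, $\theta$ descends to $\cO_{S,s}$ for every $s$, and hence to $S$.
\end{proof}

\section{The 1-motives of the fibres}\label{fibres}

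We need a description of $\Pic^+$ and $\Alb^+$ which is valid in every characteristic and also applies to nearby cycles.

\subsection{Motivic Picard functor and nearby cycles}

Let $\DM(B)$ be the category of constructible \'etale motives with rational coefficients over $B$. It has the six operations and a compatible $\ell$-adic realization \cite{Ay2}. Over a field it is unchanged by purely inseparable extensions, and over a perfect field it is Voevodsky's category.

For a motive $N$ over a field, $H^j(N)$ denotes its geometric $\ell$-adic cohomology. We put $h(X)=f_*\Q$, where $f$ is the structure morphism of $X$. A 1-motive $M$ over $B$ defines an object $\mot M$ of $\DM(B)$, compatibly with pull-back. We normalize it so that its realization is $V_\ell M$ in degree zero \cite{PL1}.

The following results over a perfect field $k$ are due to Barbieri-Viale and Kahn \cite{BK}. Our $\RPic(N)$ is their $\RPic(N^\vee)$.
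\begin{itemize}
\item[(M1)] The functor $\mot{-}$ extends to a full embedding of $D^b(\cM_1\otimes\Q)$. On motives $N$ with effective dual there is a triangulated functor $\RPic$ to $D^b(\cM_1\otimes\Q)$. It comes with a morphism $\mot{\RPic(N)}\to N(1)$, through which every morphism $\mot C\to N(1)$ factors uniquely.
\end{itemize}
Put $P^j(N)=H^j(\RPic(N))$. Realization gives natural maps
\[
c^j:V_\ell P^j(N)\longrightarrow H^j(N)(1).
\]
\begin{itemize}
\item[(M2)] Let $Y$ be smooth and projective. For $j=0,1,2$, the 1-motive $P^j(h(Y))$ is respectively the torus of invertible functions, the Picard variety and the N\'eron--Severi lattice. It vanishes for other $j$. The maps $c^j$ are the Kummer maps and the cycle map. Moreover $\RPic(h(Y)(-1))$ is the lattice $H^0(Y_{\bar k},\Z)$ in degree zero, with $c^0$ bijective, and $\RPic(h(Y)(-r))=0$ for $r\ge2$.
\item[(M3)] If $k\subset\C$, then $c^j$ comes from an isomorphism of the Hodge realization of $P^j(N)$ onto the largest Hodge substructure of $H^j(N)(1)$ of 1-motive type. In particular $c^j$ is injective in characteristic zero.
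\end{itemize}

Now let $f:X\to T$ be separated and of finite type over a trait. Ayoub's nearby cycle functor $\Psi:\DM(X_\eta)\to\DM(X_s)$ has the following properties (\cite[Ch.~3]{Ay1}, \cite[\S10]{Ay2}).
\begin{itemize}
\item[(N1)] There are natural maps $N|_{X_s}\to\Psi(N|_{X_\eta})$ and $\Psi g_{\eta*}\to g_{s*}\Psi$. The second is invertible when $g$ is proper. Realization takes $\Psi$ and these maps to their $\ell$-adic counterparts.
\item[(N2)] For $X=T$ the functor $\Psi$ is monoidal. In general it may be computed after a finite extension of the trait.
\item[(N3)] Let $X$ be strictly semistable and $D$ a component of $X_s$. Then $(\Psi\Q)|_D\cong v_*\Q$, where $v$ is the inclusion in $D$ of the complement of the other components.
\end{itemize}
Put $h_\Psi(X)=f_{s*}\Psi\Q$. By (N1) there are morphisms
\begin{equation}\label{zigzag}
h(X_s)\longrightarrow h_\Psi(X)\longleftarrow\Psi h(X_\eta).
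\end{equation}

\subsection{Definition of $\Pic^+$ and $\Alb^+$}

Over a perfect field, let $\cC_n$ be the smallest class of motives which is closed under extensions and direct summands and contains the objects
\[
h(Y)(-r)[-r-a],\qquad 0\le r,a\le n-\dim Y,
\]
for $Y$ smooth, projective and connected. These motives have effective duals. From the definition,
\begin{equation}\label{shift}
\cC_d(-r)[-r-a]\subset\cC_n\qquad\text{for }0\le r,a\le n-d.
\end{equation}
The duality $N^*=N^\vee(-n)[-2n]$ preserves $\cC_n$. Indeed, on a generator with $\dim Y=d$ it replaces $(r,a)$ by $(n-d-r,n-d-a)$.

\begin{lemma}\label{devissage}
(a) If $X$ is a variety of dimension $\le n$, then $h(X)\in\cC_n$.

(b) If $X$ is separated and of finite type over a trait, and $\dim X_\eta\le n$, then $h_\Psi(X)$ and $\Psi h(X_\eta)$ lie in $\cC_n$.
\end{lemma}

\begin{proof}
(a) Suppose first that $X$ is the complement of a strict normal crossing divisor in a smooth projective variety. By purity, $h(X)$ is a successive extension of the motives $h(Y)(-r)[-r]$, where $Y$ runs through the closed strata and $r$ is the codimension of $Y$. So $h(X)\in\cC_n$.

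In general we use induction on $n$. By \cite{dJ} there is an alteration $X'\to X$ with $X'$ of the above kind. Choose a nowhere dense closed subset $Z$ such that $X-Z$ is smooth and $X'$ is finite and flat over $X-Z$. Let $Z'$ be its inverse image. By the trace, the relative motive $h(X,Z)$ is a direct summand of $h(X',Z')$. The latter is an extension of $h(X')$ by $h(Z')[-1]$, so it lies in $\cC_n$ by induction and \eqref{shift}. Finally, $h(X)$ is an extension of $h(Z)$ by $h(X,Z)$.

(b) The motive $h_\Psi(X)$ depends only on the reduced closure of $X_\eta$. By (N1), (N2) and the semistable alterations of \cite[6.5]{dJ}, the same induction reduces its case to that of a strictly semistable $X$.

Let $D_I$ denote the intersections of components of $X_s$. They are smooth, of dimension $\le n+1-|I|$. By Mayer--Vietoris, $\Psi\Q$ is a successive extension of the objects $(\Psi\Q)|_{D_I}[1-|I|]$. Fix $\alpha\in I$. By (N3) and purity, $(\Psi\Q)|_{D_\alpha}$ is a successive extension of the objects $\Q_{D_J}(1-|J|)[1-|J|]$ with $\alpha\in J$. Thus $h_\Psi(X)$ is a successive extension of the motives
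\[
h(D_{I\cup J})(-r)[-r-a],\qquad r=|J|-1,\quad a=|I|-1.
\]
Here $r,a\le|I\cup J|-1\le n-\dim D_{I\cup J}$. So these motives lie in $\cC_n$, by (a) and \eqref{shift}.

For $Y$ proper over $\eta$ we have $\Psi h(Y)=h_\Psi(\overline Y)$, where $\overline Y$ is any proper model. Hence $\Psi$ takes the generators of $\cC_n$, over the perfect closure of $\eta$, into $\cC_n$. The assertion about $\Psi h(X_\eta)$ now follows from (a).
\end{proof}

\begin{lemma}\label{low}
For $N\in\cC_n$, the map $c^j$ is bijective for $j\le1$ and injective for $j=2$.
\end{lemma}

\begin{proof}
By (M2) this holds for $h(Y)(-r)[-r]$. The property is preserved by the shift $[-1]$ and by direct summands. It is preserved by extensions, by the five lemma for $j\le1$ and the four lemma for $j=2$.
\end{proof}

\begin{defn}
For $N\in\cC_n$ put $\Pic^+(N)=P^1(N)$ and $\Alb^+(N)=P^1(N^*)^\vee$. For a variety $X$ of dimension $\le n$ put $\sM(X)=\sM(h(X))$.
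\end{defn}

Both are covariant functors from $\cC_n$ to $\cM_1\otimes\Q$. By (P2) the definition makes sense over any field. Lemma~\ref{low} gives natural isomorphisms
\begin{equation}\label{real}
V_\ell\,\sM(N)\cong H^i(N)(w).
\end{equation}
The functor $\sM$ commutes with extension of the field: the comparison map given by (M1) is invertible, by \eqref{real}.

In characteristic zero, $\sM(X)$ is the 1-motive of \cite{BS} up to isogeny. To see this we may assume $k\subset\C$. By (M3) and \cite{BS}, both have Hodge realization $H^i(X,\Q(w))$, compatibly with their \'etale realizations. Deligne's equivalence \cite[10.1.3]{D} gives an isogeny over $\C$. It is Galois equivariant, so it is defined over $k$. In characteristic zero we will always take $\sM(X)$ to be the integral 1-motive of \cite{BS}.

\subsection{Specialization}

\begin{propose}\label{special}
Let $T$ be a trait, and let $X/T$ be uniform in degree $i$. Then $\sM(X_\eta)$ extends to a 1-motive $M$ over $T$, and the isomorphism
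\[
V_\ell M_s\cong H^i(X_{\bar\eta},\Q_\ell(w))\cong H^i(X_s,\Q_\ell(w))
\]
is induced by an isogeny $M_s\to\sM(X_s)$. The same isogeny serves for every $\ell$ for which $X/T$ is uniform.
\end{propose}

\begin{proof}
The extension $M$ exists by Proposition~\ref{extend}. We first identify $\sM(\Psi h(X_\eta))$ with $M_s$.

Consider the case $\sM=\Pic^+$, and put $N=h(X_\eta)$. By (P2), the complex $\RPic(N)$ is the sum of its shifted cohomology objects. So there is a morphism $\mot{M_\eta}[-1]\to N(1)$ inducing $c^1$. Applying $\Psi$ and (N1), we get
\[
\mot{M_s}[-1]\longrightarrow\Psi\mot{M_\eta}[-1]\longrightarrow(\Psi N)(1).
\]
By (M1) this gives a morphism $M_s\to P^1(\Psi N)$. We have $\Psi N\in\cC_n$, by Lemma~\ref{devissage}. Under \eqref{real}, the realization of our morphism is the isomorphism $V_\ell M_s\cong H^1(X_{\bar\eta},\Q_\ell(1))$. Hence it is an isogeny. For $\sM=\Alb^+$, apply the same argument to $N^*$ and $M^\vee$, using $\Psi(N^*)\cong(\Psi N)^*$ from (N2).

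The three motives in \eqref{zigzag} lie in $\cC_n$. We can therefore form, in $\cM_1\otimes\Q$, the kernel of the difference of the two maps:
\[
\Gamma=\ker\bigl(\sM(X_s)\oplus M_s\longrightarrow\sM(h_\Psi(X))\bigr).
\]
It does not depend on $\ell$. Let $\overline T$ be the normalization of $T$ in $\bar\eta$. The decomposition of $X_{\overline T}$ into its two fibres gives an exact sequence
\begin{equation}\label{MV}
H^i(X_{\overline T},\Q_\ell)\to H^i(X_s,\Q_\ell)\oplus H^i(X_{\bar\eta},\Q_\ell)\to H^i(X_s,R\Psi\Q_\ell).
\end{equation}
By \eqref{real}, $V_\ell\Gamma$ is the image of the first map, twisted by $w$. The scheme $\overline T$ is strictly local, so by uniformity this image is the graph of the specialization isomorphism. Both projections of $\Gamma$ are therefore isogenies, and $\Gamma$ is the graph of the required isogeny.
\end{proof}

\section{Relative Albanese and Picard 1-motives}\label{relative}

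\subsection{Gluing}

A \emph{system} on $S$ consists of a local system $\V$ and, for each point $x\in S$, a 1-motive up to isogeny $M(x)$ over $k(x)$ with $V_\ell M(x)=\V|_x$. It must satisfy the following condition for every trait $T\to S$: if $M$ extends $M(\eta)$ over $T$, then $V_\ell M_s\cong\V_s$ is induced by an isogeny $M_s\to M(s)$. On a $\Q$-scheme, an \emph{integral system} is defined in the same way, with a $\widehat\Z$-local system $\HH$ and isomorphisms. Models of a system are defined as in the introduction.

By Proposition~\ref{special}, the 1-motives $\sM(X_x)$ of a uniform family form a system. By (P2), they form an integral system if the family is integrally uniform.

\begin{lemma}\label{normal}
Let $S'$ be normal, connected and of finite type over $S$, with generic point $\eta'$. Given a system on $S$, every 1-motive $M$ over $S'$ extending $M(\eta')$ is a model. The same holds for integral systems.
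\end{lemma}

\begin{proof}
Since $S'$ is normal, the generic identification of $V_\ell M$ with $\V|_{S'}$ extends to an isomorphism of local systems. For $t\ne\eta'$, choose a trait mapping to $S'$ with generic point over $\eta'$ and closed point over $t$. The defining condition of a system, together with (P2), shows that the stalk at $t$ is induced by an isogeny. The integral case is identical.
\end{proof}

Now fix an integral system on a reduced excellent $\Q$-scheme $S$. By Proposition~\ref{extend}(ii) and Lemma~\ref{normal}, it has an integral model $M'$ over the normalization $S^\nu$.

Let $s$ be a geometric point over a closed point of $S$. Let $\widehat R$ be the completion of the strict localization $R$ at $s$. By excellence, $S^\nu\times_S\widehat R$ is the spectrum of the normalization $\widehat R^\nu$. Over each local factor of $\widehat R^\nu$, the model $M'$ is a deformation of $M(s)$. If $D_s$ is the deformation ring of $M(s)$, we obtain a homomorphism
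\[
\kappa_s:D_s\longrightarrow\widehat R^\nu.
\]

\begin{propose}\label{glue}
If every $\kappa_s$ takes values in $\widehat R$, the system has an integral model over $S$. This condition holds when $S$ is seminormal.
\end{propose}

\begin{proof}
Suppose that $\kappa_s$ takes values in $\widehat R$. It defines a formal 1-motive over $\widehat R$, which is algebraizable by Lemma~\ref{algebraize}. We get a 1-motive $M$ over $\widehat R$ and an isomorphism $\theta:M|_{S^\nu}\cong M'$ over $\widehat R^\nu$. At all the points above $s$, $\theta$ induces the same identification $M_s\cong M(s)$.

These data are of finite presentation. By Artin approximation for the excellent henselian ring $R$ \cite{Po}, they exist over an \'etale neighbourhood $U$ of $s$, with the same property at $s$.

The isomorphism $\theta$ identifies $\widehat TM$ with $\HH$ over $U^\nu$. The two pull-backs of this identification to $U^\nu\times_UU^\nu$ agree at the points above $s$. Being maps of local systems, they agree on the connected components through those points. Since $U^\nu\times_UU^\nu$ is finite over $U$, we may shrink $U$ so that there are no other components. Then $\widehat TM\cong\HH$ descends to $U$. It is induced by an isomorphism of 1-motives at each geometric point, because this is so over $U^\nu$. Thus $M$ is an integral model over $U$.

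By Lemma~\ref{maps}, these local models are unique up to unique isomorphism, so they glue. The abelian part is an abelian algebraic space over $S$, hence a scheme by a theorem of Raynaud \cite[I.1.9]{FC}.

Finally, let $S$ be seminormal, and let $S''$ be the normalization of $(S^\nu\times_SS^\nu)_{\rm red}$. In characteristic zero, seminormality is equivalent to weak normality \cite[I.7.2]{Ko}. So
\[
\cO_S\longrightarrow\cO_{S^\nu}\rightrightarrows\cO_{S''}
\]
is an equalizer diagram of coherent $\cO_S$-algebras. It remains one after the flat base change to $\widehat R$. The two pull-backs of $M'$ to $S''$ are integral models. By Lemma~\ref{maps} they are isomorphic, compatibly with the identifications of their fibres with $M(s)$. Hence the two composites of $\kappa_s$ with the arrows above are equal, and $\kappa_s$ takes values in $\widehat R$.
\end{proof}

\subsection{Definition of $\Pic^{\pm}(X/S)$ and $\Alb^{\pm}(X/S)$}

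\begin{proof}[Proof of Theorem~\ref{A}(a)]
Apply Proposition~\ref{glue} to the system $\sM(X_x)$. Uniqueness and functoriality follow from Lemma~\ref{maps}. The pull-back of an integral model is an integral model, which gives compatibility with base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Proposition~\ref{extend} to the generic 1-motive on each component of the normalization of $S$. The resulting 1-motive over $S'$ is a model, by Lemma~\ref{normal}. In particular its fibres above $s$ are isogenous to $\sM(X_s)$, so their abelian parts have the same $p$-rank. Under the additional hypotheses, every point of $S$ therefore satisfies one of the conditions (i)--(iii) of Proposition~\ref{extend}, and $S'=S$.
\end{proof}

\begin{defn}
When models over $S$ exist, we denote them by $\Pic^+(X/S)$ and $\Alb^+(X/S)$. We put $\Alb^-(X/S)=\Pic^+(X/S)^\vee$ and $\Pic^-(X/S)=\Alb^+(X/S)^\vee$.
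\end{defn}

\subsection{Hodge and De Rham realizations}

The \'etale realization of a model is part of its definition. Let $M$ be an integral model in characteristic zero. The De Rham realization commutes with base change. So, by \cite{BS}, $T_{DR}(M)$ is a filtered vector bundle on $S$ with fibres $H^i_{DR}(X_s)(w)$.

Let $S$ be a complex variety, and put $H=R^if^{\rm an}_*\Z(w)/(\text{torsion})$. By \cite{BS} there are isomorphisms of mixed Hodge structures $T_{Hodge}(M_s)\cong H_s$. After tensoring with $\widehat\Z$ they are the stalks of $\widehat TM\cong\HH$. Hence they form an isomorphism of local systems $T_{Hodge}(M)\cong H$ respecting both filtrations.

\begin{proof}[Proof of Theorem~\ref{A}(b)]
If $M$ exists, then $F^0$ is the kernel of the surjection $H\otimes\cO_{S^{\rm an}}\to\operatorname{Lie}G$, so it is a holomorphic subbundle.

Conversely, suppose that $F^0$ is a holomorphic subbundle. The weight filtration is locally constant: there is a model over the seminormalization of $S$, which is homeomorphic to $S$. Deligne's formula
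\[
\bigl[\,H/W_{-1}H\longrightarrow W_{-1}H\backslash(H\otimes\cO_{S^{\rm an}})/F^0\,\bigr]
\]
then defines an analytic family of 1-motives over $S^{\rm an}$, whose pull-back to $S^\nu$ is the analytification of $M'$. By GAGA, its restrictions to the infinitesimal neighbourhoods of a point $s$ are algebraic deformations of $\sM(X_s)$. So $\kappa_s$ takes values in $\widehat R$, and Proposition~\ref{glue} applies.
\end{proof}

\subsection{Higher degrees}

Let $S$ be a connected seminormal $\Q$-scheme, and let $X/S$ be integrally uniform in some degree $j$. Consider the families of sub-1-motives $M(x)\subset P^j(h(X_x))$, for $x\in S$, such that the spaces $V_\ell M(x)$ form a local subsystem of $R^jf_*\Q_\ell(1)$ for every $\ell$. The sum of two such families is another, so there is a largest one. Let $\HH^j$ be the corresponding saturated subsystem of $\prod_\ell R^jf_*\Z_\ell(1)/(\text{torsion})$.

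\begin{cor}\label{higher}
There is a canonical 1-motive over $S$ with \'etale realization $\HH^j$, whose fibres are isogenous to the $M(x)$.
\end{cor}

\begin{proof}
By (M3) and comparison with singular cohomology, there is a unique representative of each $M(x)$ with Tate module $\HH^j_x$. By Proposition~\ref{glue} and (P2), it suffices to check the specialization condition up to isogeny, with one isogeny for all $\ell$.

Over a trait, let $M$ extend $M(\eta)$. As in the proof of Proposition~\ref{special}, we obtain a morphism $M_s\to P^j(\Psi h(X_\eta))$. Let $\Gamma$ be the kernel of the difference map $M(s)\oplus M_s\to P^j(h_\Psi(X))$. By (M3), the map $c^j$ is injective for $h_\Psi(X)$. So \eqref{MV}, in degree $j$, shows that $V_\ell\Gamma$ is the graph of the specialization isomorphism.
\end{proof}

\section{Counterexamples}

We prove Theorem~\ref{C}. For an abelian variety $A$ over a field $K$ of characteristic $p$, we write $T_pA=\varprojlim A[p^m](\overline K)$.

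\subsection{Bases which are not seminormal}

Suppose that the reduced $\Q$-algebra $\cO_{S,s}$ is not seminormal. Its total ring of fractions contains an element $t\notin\cO_{S,s}$ with $t^2,t^3\in\cO_{S,s}$, and $t^2$ is not a unit. After shrinking $S$, the morphism $S_1=\Spec\cO_S[t]\to S$ is a finite universal homeomorphism, and there is an elliptic curve $X$ over $S_1$ with $j$-invariant $1+t$.

The family $X\to S$ is projective and integrally uniform. An integral model of $\Pic^+$ would be an elliptic curve over $S$ with $j$-invariant $1+t\notin\cO_{S,s}$. This proves (a).

\subsection{Two planes glued along two lines}

The base $S$ in (b) is the union of two copies $S_1,S_2$ of $\Spec k[[u,v]]$, glued along $C=\{uv=0\}$. Choose a supersingular elliptic curve over $\F_{p^2}$ with Frobenius endomorphism $-p$. Let $E(h)$ be its universal deformation over $\F_{p^2}[[h]]$. Put
\[
E_1=E(u+v)\ \text{ over }S_1,\qquad E_2=E(u+v^{p^2})\ \text{ over }S_2.
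\]
Define $\rho:E_1|_C\to E_2|_C$ to be $-p$ on the line $v=0$, and the relative $p^2$-Frobenius on the line $u=0$. The two definitions agree at the origin.

Let $X$ be obtained by attaching $E_1$ to $E_2$ along the finite morphism $\rho$ \cite[Th.~5.4]{Fe}. It is proper over $S$. Its reduced fibres are those of $E_2$ over $S_2$, and those of $E_1$ elsewhere. Since $\rho$ has degree $p^2$, the sheaf $R^1f_*\Z_\ell$ is a local system.

Suppose that $\Pic^+$ exists as a factor. Take abelian parts, dualize, apply (P1) and clear denominators. We get an abelian scheme $J$ over $S$ and surjections $q_r:J|_{S_r}\to E_r$, for $r=1,2$, with $q_2=\rho q_1$ over $C$.

Let $p^{m_r}$ be the index of $q_r(T_pJ)$ in $T_pE_r$ at the generic point of $S_r$. Specialize to the generic point of either line. The specialization map is surjective on $T_pJ$. It is bijective on $T_pE_r$, since $E_r$ is ordinary at both points. So the index is still $p^{m_r}$. The line $v=0$ now gives $m_2=m_1+1$, and the line $u=0$ gives $m_2=m_1$. This contradiction proves (b).

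\subsection{A normal threefold}

Let $p$ be odd. Let $\cA$ be the moduli scheme over $k$ of principally polarized abelian surfaces with level $\ell^2$ structure. It is smooth. For an abelian scheme $g:A\to B$ in characteristic $p$, let $\cE(A)=R^1g_*\cO_A$, with its $p$-linear Frobenius $F$. Over an algebraically closed field, the fixed vectors of $F$ form $H^1(A,\F_p)$, which is dual to the group of $p$-torsion points.

Let $\epsilon$ act on $\widetilde\Sigma=\Spec k[[x,y]]$ and on $\widetilde S=\Spec k[[x,y,t]]$ by changing the signs of $x$ and $y$. Let $\Sigma$ and $S$ be the quotients; $S$ is the base in (c). We call a section \emph{odd} if $\epsilon$ changes its sign.

The obstruction will be an odd fixed vector of $F$, defined on a punctured neighbourhood of the generic singular point of $S$. Step~1 produces such a vector, by a variant of the example of Raynaud, Ogus and Gabber \cite[\S6]{dJO}. We then deform the abelian surface so that the vector survives and no isogeny can remove it.

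\medskip\noindent\emph{Step 1: an odd fixed vector.}
Take the Frobenius twist of the universal deformation of a supersingular elliptic curve. By Igusa's theorem \cite[Ch.~12]{KM}, its points of order $p$ generate a totally ramified extension $k((x))$ with group $\F_p^\times$. We may assume that $-1$ acts by $x\mapsto-x$. So we have an elliptic curve $E(x)$, defined over $k[[x^2]]$, with an odd $p$-torsion section $P(x)$ over $k[[x]]$ which vanishes only at $x=0$.

Put $B=E(x)\times E(y)$, a principally polarized abelian scheme over $\Sigma$. The section $(P(x),P(y))$ vanishes only at the origin of $\widetilde\Sigma$. It generates an \'etale subgroup $\Gamma$ of order $p$, defined over the regular one-dimensional scheme $\Sigma-\{0\}$. Let $\Gamma'$ be the closure of the generic orthogonal of $\Gamma$ in the Frobenius kernel of $B$. Then $\Gamma\oplus\Gamma'$ is maximal isotropic in $B[p]$. Hence
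\[
A_0=B/(\Gamma\oplus\Gamma')
\]
is a principally polarized abelian scheme over $\Sigma-\{0\}$, with constant $\ell$-adic Tate module. Over $\widetilde\Sigma-\{0\}$, the isogeny $B/\Gamma'\to A_0$ is a $\Z/p$-torsor. Its class is a non-zero odd section $v_0$ of $\cE(A_0)$ with $Fv_0=v_0$.

By Proposition~\ref{extend}, the classifying map of $A_0$ extends over a succession of point blow-ups of $\widetilde\Sigma$. Let $z$ be the closed point of the strict transform of the line $y=0$. The local ring at $z$ has parameters $x$ and $y/x^m$, for some $m$. On $y=0$ the group $\Gamma$ lies in the first factor of $B$, and $\Gamma'$ in the second. So $z$ maps to a point $z_0\in\cA$ representing a product of two supersingular elliptic curves, with the product polarization.

\medskip\noindent\emph{Step 2: passing to the threefold.}
Pull $A_0$ back along the morphism $S\to\Sigma$ given by
\[
x\mapsto tx,\qquad y\mapsto t^{m+1}y.
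\]
By Proposition~\ref{extend}, it extends over a normal projective modification $\pi:S'\to S$. We may assume that $S'$ dominates the blow-up of the singular line. Let $\mu_0:S'\to\cA$ be the classifying map.

Since $S$ is $\Q$-factorial, there is an effective exceptional Cartier divisor $Z$ on $S'$ such that $\cI=\cO(-Z)$ is ample. It contains every positive-dimensional fibre of $\pi$, and in particular the closed fibre.

The parameters at $z$ pull back to $tx$ and $ty/x^m$. So $\mu_0$ contracts the strict transform of the cone $\{t=0\}$ to $z_0$. Let $\Delta\cong\Spec k[[\tau]]$ be the strict transform of a general line of this cone. Then $\Delta\not\subset Z$, and $\mu_0|_\Delta$ is constant with value $z_0$.

\medskip\noindent\emph{Step 3: an arc with irreducible monodromy.}
In suitable coordinates, the universal deformation at $z_0$ has display $\left(\begin{smallmatrix}\Theta&-1\\1&0\end{smallmatrix}\right)$ and Hasse--Witt matrix $\Theta$, where $\Theta$ is the generic symmetric $2\times2$ matrix \cite{NO}. Choose $a_1\ne a_2$ with $a_r^{p+1}=-1$, and let $e_r$ be the column vector $(1,a_r)$. Let $\gamma:\Delta\to\cA$ be the arc
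\[
\Theta=\tau\,e_1e_1^{\top}+\tau^2e_2e_2^{\top}.
\]
Then $Fe_1=c_2\tau^2e_2$ and $Fe_2=c_1\tau e_1$, with $c_1,c_2\in k^\times$. In particular the generic fibre is ordinary.

If $\alpha e_1+\beta e_2$ is a non-zero fixed vector, then $\alpha$ has valuation $-(2p+1)/(p^2-1)$. This does not lie in $\frac1{p-1}\Z$. A Galois-stable line of fixed vectors would be rational over an extension of degree dividing $p-1$, so there is none. Thus the $p$-torsion points of the generic fibre form an irreducible Galois module. This remains true when $\tau$ is replaced by $\tau^{p^e}$. So we may take $\gamma$ to be constant modulo any prescribed power of $\tau$.

\medskip\noindent\emph{Step 4: deformation.}
We claim that for every large $N$ there is a principally polarized abelian scheme $A$ over $S'$ which agrees with $A_0$ on $NZ$ and is given by such an arc $\gamma$ on $\Delta$.

Let $\cJ$ be the ideal of $\Delta$, and let $W_j=jZ\cup\Delta$, with ideal $\cI^j\cJ$. Choose $\gamma$ constant on $NZ\cap\Delta$. Then $\mu_0$ and $\gamma$ glue to a morphism $W_N\to\cA$. The obstruction to extending it from $W_j$ to $W_{j+1}$ lies in
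\[
H^1\bigl(Z,\ \mu_0^*T_{\cA}\otimes(\cJ/\cI\cJ)\otimes\cI^j\bigr).
\]
By Serre vanishing, this group is zero for all $j\ge N$ once $N$ is large. Every infinitesimal neighbourhood of the closed fibre lies in some $W_j$. Grothendieck's existence theorem now gives $A$.

Let $K$ be the function field of $S$. By Step~3, $A[p](\overline K)$ is an irreducible Galois module. The $\ell$-adic Tate module of $A$ is constant on the closed fibre of $\pi$, and hence on $S'$.

Put $X=A$, with structure morphism $f:A\to S'\to S$. In any strict localization of $S$, the complement of a closed subset of codimension $\ge2$ has fundamental group of order $\le2$, by purity. Since $S'$ is normal, this gives $R^1\pi_*\Z_\ell=0$. The fibres of $\pi$ are connected and $A\to S'$ has a section, so the Leray sequence shows that $R^1f_*\Z_\ell$ is constant. Thus $X/S$ is projective and uniform in degree $1$, with generic fibre $A_K$.

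\medskip\noindent\emph{Step 5: the odd vector survives.}
Let $U=\Spec k((t))[[x,y]]$ be the completion of $\widetilde S$ at the generic point of the line $x=y=0$, and let $U^\circ$ be its punctured spectrum. Normalize $S'$ in the function field of $\widetilde S$, and let $U'$ be the base change of the result to $U$. Then $U'$ is projective over $U$, and the complement of $Z$ in $U'$ is $U^\circ$.

Let $\cE$ and $\cE_0$ be the pull-backs of $\cE(A)$ and $\cE(A_0)$ to $U'$. They agree modulo $\cI^N$, compatibly with $F$ and $\epsilon$. The section $v_0$ is defined on $U^\circ$, so it lies in $H^0(U',\cE_0\otimes\cI^{-a})$ for some $a\ge0$. It does not lie in $H^0(U',\cE_0\otimes\cI)$, because it is non-zero and fixed by $F$.

Neither $a$ nor $\cE_0$ depends on $N$. We take $N$ so large that $N>pa$ and
\[
H^1(U',\cE_0\otimes\cI^j/\cI^{j+1})=0\qquad\text{for }j\ge N-a.
\]
By the theorem on formal functions, $H^1(U',\cE\otimes\cI^{N-a})=0$. So the class of $v_0$ modulo $\cI^{N-a}$ lifts to a section $v_1$ of $\cE\otimes\cI^{-a}$. Since $p$ is odd, we may take $v_1$ odd. The section $\delta=Fv_1-v_1$ lies in $\cE\otimes\cI^{N-pa}\subset\cE\otimes\cI$. Hence the series
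\[
v=v_1+\sum_{r\ge0}F^r\delta
\]
converges. Its sum is odd, fixed by $F$, and congruent to $v_0$ modulo $\cI$. Thus $v$ is a non-zero odd fixed section of $\cE(A)$ over $U^\circ$.

\medskip\noindent\emph{Step 6: conclusion.}
Suppose that $\Pic^+$ exists as a factor. Then there are an abelian scheme $J$ over $S$ and a surjection $q:J_K\to A_K$. By irreducibility, $q(T_pJ)=p^cT_pA$ for some $c\ge0$. The image of $J_K[p^c]$ is then infinitesimal, so it is killed by the relative Frobenius $A\to A^{(p^e)}$ for some $e$. The composite of $q$ with this Frobenius is therefore $p^cq'$, where
\[
q':J_K\longrightarrow A_K^{(p^e)}
\]
is surjective on $T_p$. So $q'$ is injective on $H^1(-,\F_p)$. By (P1) it extends over $S'$.

Pulling back the Frobenius twist of $v$ along $q'$, we get a non-zero odd fixed section $v'$ of $\cE(J)$ over $U^\circ$. Since $U$ is regular of dimension two and $\cE(J)$ is free, $v'$ extends over $U$.

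Now $J$ is defined over $S$, so $\epsilon$ acts trivially on the fibre of $\cE(J)$ at the closed point of $U$. Being odd, $v'$ vanishes at that point. The equations $v'=F^rv'$ show that it vanishes there to order $p^r$ for every $r$. Hence $v'=0$, a contradiction. This proves (c), and completes the proof of Theorem~\ref{C}.\qed

\end{document}
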